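\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\imi}{\mathsf{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title[Superlogarithmic entanglement]{Ward identities and superlogarithmic entanglement of monitored free fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The entanglement entropy of a monitored Majorana chain of length $n$ is predicted to grow like $(\log n)^2$ in its entangled phase. For a family of nearest neighbour Gaussian circuits with light-cone geometry, we prove the lower bound $(\log n)^{2-\eta}$ for every $\eta>0$. The result holds for the Born rule and for independent random gates. In the second case, it shows that a two-dimensional network model of class DIII conducts better than a scale invariant system can. The proof rests on an exact Ward identity and uses no replicas.
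\end{abstract}
\maketitle

\section{Introduction}
Much recent work on quantum dynamics concerns chains in which unitary evolution competes with repeated measurements, see e.g.\ \cite{LCF,SRN}. For free fermions, measurements prevent a stable volume law \cite{FHH}, but the entanglement can still be unbounded. Jian, Bauer, Keselman and Ludwig \cite{JBKL} related generic random Gaussian circuits to two-dimensional disordered conductors of symmetry class DIII, see also \cite{JSBL}. In the metallic phase of such a conductor, the conductivity is expected to grow like the logarithm of the scale, as in the weak antilocalization of \cite{HLN}. Fava, Piroli, Swann, Bernard and Nahum \cite{FPSBN} derived a replica sigma model which takes the Born rule into account, and predicted that the entropy of a chain of length $n$ grows like $(\log n)^2$. At a scale invariant critical point it would grow like $\log n$.

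The prediction is supported by further replica calculations and by simulations, see e.g.\ \cite{GW,MOHF,Scal}. Similar behaviour is expected for circuits of swaps and projective measurements, which reduce to loop models with crossings \cite{NSSO,NS}. We know of no published proof of superlogarithmic growth of the entropy in this phase.

\subsection{The weight function}
Let $n$ be even, and let $\gamma_1,\dots,\gamma_n$ be Majorana operators, one for each of $n$ wires. A \emph{gate} on the wires $k,k+1$ is the operator $\mathbf M(x)=\exp(x\gamma_k\gamma_{k+1}/2)$ with $x\in\C$. Up to sign, it is determined by the complex rotation
\begin{equation}
M(x)=\begin{pmatrix}\cos x&-\sin x\\ \sin x&\cos x\end{pmatrix},\qquad x\in\C/2\pi\Z,
\end{equation}
of the coordinates $k,k+1$ of $\C^n$. We fix parameters
\begin{equation}
N\in\{0,1\},\qquad \kappa\equiv1-N/2,\qquad 0<\alpha<\kappa .
\end{equation}

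\begin{definition}
Give each wire a label $0$ or $\alpha$. A sequence of gates is an \emph{admissible circuit} if each gate acts on wires $k,k+1$ whose current labels are $0,\alpha$, in this order, after which these two labels are exchanged. With $M\in SO(n,\C)$ the product of the rotations, the gate parameters $x_l$ have joint density proportional to
\begin{equation}\label{law}
\det(1+M^*M)^{N/2}\prod_l|\sin x_l|^{2\alpha-2}.
\end{equation}
\end{definition}

The main example is a diamond cut out of a brickwork circuit, see Section~\ref{sec5}. For $N=0$, the gates are independent. For $N=1$, the integral of $\mathbf M(x)^*\mathbf M(x)|\sin x|^{2\alpha-2}$ converges and, by the symmetry $x\mapsto-x$, is a multiple of the identity. Each gate is therefore a generalized measurement with outcome $x$. The product $\mathbf M$ of the gates satisfies $\Tr\mathbf M\mathbf M^*=\det(1+M^*M)^{1/2}$, so \eqref{law} is the Born rule for the maximally mixed initial state.

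\begin{theorem}\label{main}
For every $\eta>0$ there is $n_0=n_0(\alpha,N,\eta)$ such that, for every admissible circuit on $n\ge n_0$ wires, the entropy $S$ of the state $\mathbf M\mathbf M^*/\Tr\mathbf M\mathbf M^*$ satisfies
\begin{equation}
\E S\ge(\log n)^{2-\eta}.
\end{equation}
Here $S$ can be the von Neumann entropy or any R\'enyi entropy. The same bound holds for the conductance $g$ defined below.
\end{theorem}

Thus the predicted exponent is attained from below. We do not prove a matching upper bound, and our argument depends on the particular weight \eqref{law}.

The entropy $S$ is the entanglement between inputs and outputs in the pure state associated with $\mathbf M$. We describe this state in the standard way \cite{Bravyi,JBKL}. The input of the wire $k$ is the \emph{site} $n+1-k$, and its output is the site $n+k$. Let $O=\{n+1,\dots,2n\}$. The vectors with input part $\psi$ and output part $\imi M\psi$ form a maximal isotropic subspace $V\subset\C^{2n}$. The orthogonal projection $P$ onto $V$ satisfies
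\begin{equation}
P=\tfrac12(1+\imi\Gamma),\qquad Q\equiv1-P=\bar P=P^T,
\end{equation}
where the covariance matrix $\Gamma$ is real, antisymmetric and orthogonal. For a set $J$ of sites, put
\begin{equation}
w_{ab}\equiv\Gamma_{ab}^2,\qquad g(J)\equiv\sum_{a\in J,\,b\notin J}w_{ab},\qquad g\equiv g(O).
\end{equation}
Suppose that $|J|$ is even and that the restriction of $\Gamma$ to $J$ has eigenvalues $\pm\imi\lambda_k$. The reduced state on $J$ is a product of two-level states with probabilities $(1\pm\lambda_k)/2$, and $g(J)=2\sum_k(1-\lambda_k^2)$. Since $-\log\max(y,1-y)\ge y(1-y)$, all its entropies are at least $g(J)/8$. It is therefore enough to bound $\E g$.

In Section~\ref{sec2}, we prove the Ward identity. In Section~\ref{sec3}, we evaluate it on test functions built from a phase which winds once along the chain. Section~\ref{sec4} compares the conductances at different scales and proves Theorem~\ref{main}. Section~\ref{sec5} contains examples.

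\section{The Ward identity}\label{sec2}
We write $\|\cdot\|$ for the Hilbert--Schmidt norm, $\|\cdot\|_1$ for the trace norm, $\circ$ for the entrywise product, and $E_{ab}$ for the matrix units. Let $\epsilon_{ab}\equiv\operatorname{sgn}(a-b)$. Functions of a site are identified with diagonal matrices.

Let $h$ be a smooth function of a maximal isotropic subspace $V$. For a complex antisymmetric matrix $X$, put $L_Xh\equiv\partial_\lambda h(e^{\lambda X}V)|_{\lambda=0}$, where $\partial_\lambda$ is the holomorphic (Wirtinger) derivative. Then
\begin{equation}\label{LP}
L_XP=QXP=-L_XQ .
\end{equation}
We abbreviate $L_{ab}\equiv L_{E_{ab}-E_{ba}}$ and denote by $\|\nabla h\|$ the norm of the functional $X\mapsto L_Xh$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{grad}
\Big\|\nabla\sum_{a<b}\zeta_{ab}w_{ab}\Big\|^2\le C\sum_{a<b}|\zeta_{ab}|^2w_{ab}.
\end{equation}
Throughout the paper, $C$ denotes constants depending only on $\alpha$ and $N$.

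A \emph{section} is a smooth symmetric matrix function $Y$ with $Y=PYQ$, that is, $Y(V)\in\operatorname{Sym}^2V$. For $u\in\R^{2n}$, define
\begin{equation}
\cD_uY\equiv\sum_{a>b}L_{ab}Y_{ab}+\sum_a(a+u_a)Y_{aa}.
\end{equation}
The next relation is a version, for a positive measure in complex variables, of the Yangian invariance of Grassmannian integrals. That a level one generator acts as a total derivative was shown in \cite{DF}. The orthogonal Grassmannian with spectral parameters is treated in \cite{BHLY}.

\begin{proposition}\label{gate}
Let $M=M(x)$ act on the sites $j,j+1$. Suppose that $u_{j+1}-u_j=\alpha$, and let $u'$ be $u$ with these two entries exchanged. For a section $Y$, put
\[
Y^x(V)\equiv M^TY(MV)M,\qquad B\equiv Y_{j+1,j}(MV)-Y^x_{j+1,j}(V).
\]
Then
\begin{equation}\label{onegate}
(\cD_{u'}Y)(MV)-(\cD_uY^x)(V)=|\sin x|^{2-2\alpha}\,\partial_x\big(|\sin x|^{2\alpha-2}B\big).
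\end{equation}
\end{proposition}
\begin{proof}
For $a\ne j,j+1$, the sum $L_{aj}Y_{aj}+L_{a,j+1}Y_{a,j+1}$ is invariant under the rotation, and so is $Y_{jj}+Y_{j+1,j+1}$. These terms cancel, as do those involving neither $j$ nor $j+1$. Let $p(x)=Y_{j+1,j}$ and $q(x)=(Y_{jj}-Y_{j+1,j+1})/2$, evaluated at $MV$. The corresponding entries of $Y^x(V)$ are $p\cos2x-q\sin2x$ and $p\sin2x+q\cos2x$. On functions of $MV$, the field $L_{j+1,j}$ acts as $\partial_x$. Hence the left hand side of \eqref{onegate} is
\[
(1-\cos2x)p'+q'\sin2x+(1+\alpha)(p\sin2x+q\cos2x)+(\alpha-1)q.
\]
Since $B=(1-\cos2x)p+q\sin2x$, this equals $B'+(\alpha-1)B\cot x$.
\end{proof}

For an output site $a$, let $\kappa v_a$ be the final label of its wire. For an input site, let $\kappa(v_a-1)$ be the initial label. Define
\begin{equation}
\tilde\epsilon_{ab}\equiv\epsilon_{ab}+v_a-v_b,\qquad H\equiv\tfrac12\,\tilde\epsilon\circ\Gamma=-\imi\,\tilde\epsilon\circ P .
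\end{equation}
The matrix $H$ is real and symmetric. We have $|\tilde\epsilon_{ab}|\le2$, and
\begin{equation}\label{pos}
\tilde\epsilon_{ba}\ge1-\alpha/\kappa>0\quad\text{if $a<b$ are both inputs or both outputs.}
\end{equation}

\begin{proposition}\label{ward}
For every smooth matrix function $F$ of $V$,
\begin{equation}\label{W}
\E\big[\imi\kappa\Tr(HPFQ)+\tau(F)\big]=0,\qquad
\tau(F)\equiv\frac12\sum_{a,b}\epsilon_{ab}\big(P(L_{ab}F)Q\big)_{ab}.
\end{equation}
\end{proposition}
\begin{proof}
Both terms are unchanged by $F\mapsto F^T$, so we may assume that $F$ is symmetric. Then $Y=PFQ$ is a bounded section. By \eqref{LP}, the two outer projections contribute $(Y_{bb}-Y_{aa})/2+2P_{ab}Y_{ab}$ to $L_{ab}Y_{ab}$. Using $\Tr Y=0$, $PY=Y$ and $YP=0$, we obtain
\begin{equation}\label{metric}
\cD_uY=\sum_{a,b}(\epsilon_{ab}+u_a-u_b)P_{ab}Y_{ab}+\tau(F).
\end{equation}
At each stage of the circuit, let $u$ be the current label at output sites, and the initial label plus $1$ at input sites.

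At the subspace $V_0$ of the empty circuit, \eqref{metric} vanishes for every section. Indeed, an off-diagonal entry $P_{ab}$ is nonzero only if $a,b$ are the two ends of a wire, and then $\epsilon_{ab}+u_a-u_b=0$. Moreover, $\tau(F)$ is a sum of derivatives along matrices $\epsilon\circ Y'$ with $Y'\in\operatorname{Sym}^2V_0$, and $Q(\epsilon\circ Y')P=0$. The last equality holds because $\epsilon$ and the entrywise product of any two vectors of $V_0$ are odd under the reflection $a\mapsto2n+1-a$.

Let $\varrho=\det(1+M^*M)^{N/2}$, regarded as a function on the open set of graphs. For any frame $\Psi$ of $V$, we have $\det(1+M^*M)=\det(\Psi^*\Psi)/|\det\Psi_{\rm in}|^2$. Take $\Psi_{\rm in}=1$ and $X=\epsilon\circ Y$. The relation $Y\Psi=0$ gives $(X\Psi)_{\rm in}=X_{\rm in}+Y_{\rm in}$, where $X_{\rm in}$ and $Y_{\rm in}$ are the diagonal input blocks. Therefore
\[
L_X\log\varrho=\frac N2\big(\Tr PX-\Tr Y_{\rm in}\big)=-\frac N2\Big(\sum_{a,b}\epsilon_{ab}P_{ab}Y_{ab}+\Tr Y_{\rm in}\Big).
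\]
By \eqref{metric}, the integrand in \eqref{W} is thus $\varrho^{-1}\cD_u(\varrho Y)$, with the final $u$.

Apply Proposition~\ref{gate} to $\varrho Y$, from the last gate to the first. With $\nu=\prod_l|\sin x_l|^{2\alpha-2}$, this gives
\begin{equation}\label{tele}
\nu\,\cD_u(\varrho Y)=\sum_l\partial_{x_l}(\nu\varrho B_l).
\end{equation}
Here $B_l$ is an entry of $Y^{(l)}-Y^{(l-1)}$, where $Y^{(l)}=\Psi_lY_{\rm in}\Psi_l^T$ and $\Psi_l$ is the frame after $l$ gates. The function $B_l$ is smooth and vanishes where $\sin x_l=0$, so these points produce no boundary terms.

We can recover $Y^{(l)}$ from $Y$ by undoing the later gates, and $Y^{(l-1)}$ from $Y_{\rm in}$ by applying the earlier ones. Hence $B_l=O(\exp(2\sum_{k\ne l}|\im x_k|))$. Also $\varrho=O(\exp(|N|\sum_k|\im x_k|))$. If there are $d$ gates, the integral of \eqref{tele} over $\max_l|\im x_l|\le y$ is consequently $O(e^{-2y+d(2\alpha+|N|)y})$.

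This proves \eqref{W} for all sufficiently small real $N$ and $\alpha>0$. The integrand in \eqref{W} is bounded and affine in $(\alpha,N)$. Its integral against $\nu\varrho$ is therefore holomorphic in the convex domain $\re\alpha>0$, $2\re\alpha+|\re N|<2$, and vanishes there identically.
\end{proof}

\subsection{Rules of calculation}
For a scalar function $h$, we have
\begin{equation}\label{scalar}
\tau(hF)=h\tau(F)+L_Xh,\qquad X=\tfrac12\,\epsilon\circ\big(P(F+F^T)Q\big),\qquad \|X\|\le\|F\|.
\end{equation}
For a product of matrices, $\tau$ is computed by the Leibniz rule. By \eqref{LP}, the displayed factor $P$ of $F=UPU'$ contributes $\beta(PUQ,PU'Q)$, where
\begin{equation}\label{beta}
\beta(U,U')\equiv\frac12\sum_{a,b}\epsilon_{ab}(U_{aa}U'_{bb}-U_{ab}U'_{ab}),\qquad|\beta(U,U')|\le\|U\|_1\|U'\|_1.
\end{equation}
A factor $Q$ contributes the same expression with the opposite sign. Note that $\beta(U'^T,U^T)=-\beta(U,U')$.

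The displayed factor $H$ of $UHU'$ contributes at most $C\|U\|_1\|U'\|_1$ in modulus. For $U,U'$ of rank one this follows from \eqref{scalar}, and the general case follows by singular value decomposition. Now let $f$ be a function with $f'\in C_c^\infty(\R)$. Fourier inversion and Duhamel's formula express $L_Xf(H/t)$ as an integral of $e^{\imi yH}(L_XH)e^{\imi y'H}$ against a measure of mass $O(1/t)$, and similarly for commutators. Hence a factor $f(H/t)$ contributes $O(\|U\|_1\|U'\|_1/t)$, and
\begin{equation}\label{duh}
\|[f(H/t),U]\|=O(\|[H,U]\|/t).
\end{equation}

\subsection{Currents through cuts}
\begin{proposition}\label{cuts}
For a set $J$ of sites, let $\Sigma_J\equiv\sum_{a\in J,\,b\notin J}\tilde\epsilon_{ba}w_{ab}$. Then $\E\Sigma_J=0$. For $y\ge1$, with probability at least $1-e^{-y}$,
\begin{equation}
\Sigma_J^2\le Cy\,(1+g(J)).
\end{equation}
\end{proposition}
\begin{proof}
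We have $\re(\imi\Tr HP1_JQ)=-\Sigma_J/4$ and $\|P1_JQ\|^2=g(J)/4$. Thus \eqref{W} with $F=h1_J$ and real $h$ reads
\[
\kappa\,\E\Sigma_Jh=4\,\E\re L_Xh,\qquad X=\epsilon\circ(P1_JQ).
\]
The choice $h=1$ gives the first assertion. By \eqref{grad}, both $|L_X\Sigma_J|$ and $|L_Xg(J)|$ are at most $Cg(J)$, and so is $|\Sigma_J|$. Put $\hat\Sigma=\Sigma_J(1+g(J))^{-1/2}$ and $h=\hat\Sigma^{2k-1}(1+g(J))^{-1/2}$. We obtain $\E\hat\Sigma^{2k}\le Ck\,\E\hat\Sigma^{2k-2}$ for all $k\ge1$, which implies the tail bound.
\end{proof}

Write $g_j\equiv g(\{1,\dots,j\})$. By \eqref{pos}, $(1-\alpha/\kappa)g_j\le\Sigma_{\{1,\dots,j\}}+3g$. Consequently,
\begin{equation}\label{gj}
\E g_j\le C\,\E g,\qquad \max_jg_j\le C(g+\log n),
\end{equation}
where the second inequality holds outside an event of probability at most $n^{-100}$.

\section{Test functions associated with a winding phase}\label{sec3}
Let $\theta$ be a deterministic nondecreasing function from the sites to $[0,2\pi]$. Put $z=e^{\imi\theta}$ and $q_{ab}=|z_a-z_b|^2$.

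A \emph{chord} is a pair of sites $c=\{a<b\}$. It has weight $w_c=w_{ab}$, length $|c|=b-a$ and span $[c]=[a,b]$, and we write $\Delta_cz=z_b-z_a$. For two chords, let
\[
\iota(c,c')\equiv\epsilon_{aa'}-\epsilon_{ab'}-\epsilon_{ba'}+\epsilon_{bb'}.
\]
We call them \emph{interlaced} if $\iota(c,c')\ne0$. In that case, the span of each contains an endpoint of the other.

Define
\begin{equation}
K_\pm\equiv Pz^{\pm1}Q,\qquad\rho_\pm\equiv K_\pm K_\pm^*,\qquad\cT\equiv PzP.
\end{equation}
The matrices $K_\pm$ are symmetric contractions, and direct calculation gives
\begin{gather}
[z,P]=\bar K_--K_+,\qquad K_\pm z^{\mp1}=\rho_\pm+K_\pm z^{\mp1}Q,\label{K1}\\
\cT\cT^*=P-\rho_+,\qquad\cT^*\cT=P-\rho_-,\label{K2}\\
(K_+)_{aa}=\overline{(K_-)_{aa}}=\frac14\sum_bw_{ab}(z_a-z_b).\label{K3}
\end{gather}
In particular, $\rho_+$ and $\rho_-$ are isospectral. Their common trace is
\begin{equation}
s\equiv\|K_\pm\|^2=\frac14\sum_cw_c|\Delta_cz|^2 .
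\end{equation}
If $\theta$ winds once over an interval, then $s$ measures the conductance at the scale of that interval.

\begin{proposition}\label{first}
The matrix $F_0=zQ\bar z-\bar zQz$ satisfies $\|F_0\|\le C\sqrt s$ and
\begin{gather}
\frac12\sum_{a<b}\tilde\epsilon_{ba}w_{ab}\sin(\theta_b-\theta_a)=\Tr H(\rho_+-\rho_-)+\re\Tr(HPF_0Q),\label{F0}\\
\tau(F_0)=-\frac{\imi}{16}\sum_{c,c'}w_cw_{c'}\,\iota(c,c')\im\big(\Delta_cz\,\overline{\Delta_{c'}z}\big).\label{tF0}
\end{gather}
\end{proposition}
\begin{proof}
The norm bound follows from $F_0=[z,Q]\bar z-[\bar z,Q]z$. By \eqref{K1}, the right hand side of \eqref{F0} is $\re\Tr H(K_+\bar z-K_-z)$. Since $H$ is real, this equals $\re\Tr(H[P,z]\bar z)$, which is the left hand side. Finally, $\tau(F_0)=\beta(K_-,K_+)-\beta(K_+,K_-)$, and \eqref{tF0} follows from \eqref{K3} and the antisymmetry of $\iota$.
\end{proof}

The left hand side of \eqref{F0} adds up the conductances at all smaller scales, while \eqref{tF0} will turn out to be at most of the order of the square of the conductance. This is the source of the exponent $2$. The difficulty is the term $\Tr H(\rho_+-\rho_-)$. It can be large when different spectral subspaces of $H$ carry modes of opposite chirality, as in the clean critical Ising chain. The next two propositions will be used to exclude this.

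\subsection{Approximate commutation}
Put
\begin{equation}
A\equiv QHP,\qquad\fa\equiv\|[z,A]\|+\sqrt s .
\end{equation}
We have $[H,P]=A-A^*$, $\|[H,z]\|\le C\sqrt s$ and $K_+=-P[z,P]$. Hence
\[
[H,K_+]=[A,z]Q+[A^*,z]P-P[[H,z],P]-P[z,A-A^*].
\]
Together with the same formula for $\bar z$, this gives
\begin{equation}\label{comm}
\|[H,K_\pm]\|\le C\fa .
\end{equation}

Let $\mu$ be the measure on sites with masses $\mu_a=\sum_bw_{ab}q_{ab}$. Let $\mu^c$ be the smaller of the $\mu$-masses of $[c]$ and of the complement of the interior of $[c]$. Define
\begin{equation}\label{Xdef}
\mathcal X\equiv\sum_{c,c'\ \rm interlaced}w_cw_{c'}\max_{a\in c,\,b\in c'}q_{ab}+\sum_cw_c\,\mu^c .
\end{equation}

\begin{proposition}\label{levi}
For every smooth real function $\omega$ of $V$,
\begin{equation}
\E\,\omega^2\fa^2\le C\,\E\big[\omega^2(\mathcal X+s)+\|\nabla\omega\|^2\big].
\end{equation}
\end{proposition}
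\begin{proof}
We integrate by parts once holomorphically and once antiholomorphically, as in the basic identity of \cite{Hor}. Put $Y^{ab}=P(E_{ab}+E_{ba})Q$, $\cL^{ab}=L_{\epsilon\circ Y^{ab}}$ and $\xi^{ab}=\cL^{ab}P$. Explicitly,
\[
\xi^{ab}_{kl}=\Theta_{ak,bl}+\Theta_{bk,al},\qquad\Theta_{ab,kl}\equiv\sum_{i,j}\epsilon_{ij}P_{ia}P_{ib}P_{jk}P_{jl}.
\]
The identity \eqref{W} and its complex conjugate give
\begin{equation}\label{two}
2\imi\kappa\,\E A_{ab}h=-\E\cL^{ab}h,\qquad2\imi\kappa\,\E\bar A_{ab}h=\E\bar\cL^{ab}h .
\end{equation}
Since $\bar A=PHQ$ and $Q[v,Y^{ab}]P=0$, we have
\[
\cL^{ab}\bar A_{ab}=\sum_k\big(\xi^{ab}_{ak}\bar A_{kb}+\xi^{ab}_{bk}\bar A_{ka}\big)-\frac\imi2\|\xi^{ab}\|^2 .
\]
Use the first identity in \eqref{two} with $h=\omega^2\bar A_{ab}$, and remove $\bar A_{kb}$ and $\bar A_{ka}$ by the second. Summation with the weights $q_{ab}$ yields
\begin{multline}\label{twice}
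4\kappa^2\,\E\,\omega^2\|[z,A]\|^2\\
=\E\sum_{a,b}q_{ab}\Big(2\sum_k\bar\cL^{kb}(\omega^2\xi^{ab}_{ak})+\kappa\omega^2\|\xi^{ab}\|^2+4\imi\kappa\omega\bar A_{ab}\cL^{ab}\omega\Big).
\end{multline}
We have $\bar\cL^{kb}P_{ia}=\sum_l\bar\xi^{kb}_{al}P_{il}$, and therefore
\begin{equation}\label{three}
\sum_k\bar\cL^{kb}\xi^{ab}_{ak}=\sum_{k,l}\Big(\bar\xi^{kb}_{al}(\xi^{lb}_{ak}+\xi^{ab}_{lk})+\bar\xi^{bk}_{bl}\xi^{al}_{ak}+\bar\xi^{kb}_{kl}\xi^{ab}_{al}\Big).
\end{equation}

Let $B^a$ be the matrix with entries $B^a_{kl}=\xi^{ak}_{al}$, and let $B_\pm=\sum_az_a^{\pm1}B^a$. From $PP^T=0$ we get $\sum_aB^a=0$, so the last term of \eqref{three} vanishes. The antisymmetric part of $B_\pm$ is $Q(\epsilon\circ K_\pm)P$, of norm at most $\sqrt s$. As $q_{ab}=2-z_a\bar z_b-\bar z_az_b$, the middle term of \eqref{three}, summed with the weights $q_{ab}$, equals
\[
-\sum_\pm\sum_{k,l}\overline{(B_\pm)_{kl}}(B_\pm)_{lk}\le4s-\|B_+\|^2-\|B_-\|^2 .
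\]
Since $\sum_{a,b}|\cL^{ab}\omega|^2\le C\|\nabla\omega\|^2$, the terms of \eqref{twice} containing derivatives of $\omega$ are bounded by
\[
C|\omega|\,\|\nabla\omega\|\big(\|B_+\|+\|B_-\|+\|[z,A]\|\big).
\]
They are absorbed by the two negative squares and the left hand side, at the cost of $C\|\nabla\omega\|^2$. All remaining terms are bounded by
\[
C\omega^2\sum_{a,b,k,l}q_{ab}\big(|\Theta_{ak,bl}|^2+|\Theta_{ab,kl}|^2\big).
\]

It remains to bound this sum by $C\mathcal X$. For any function $y$ of a site, $[y,P]=QyP-PyQ$ implies
\begin{equation}\label{column}
\sum_k\Big|\sum_iy_iP_{ia}P_{ik}\Big|^2\le\frac14\sum_iw_{ai}|y_i-y_a|^2 .
\end{equation}
Applying this in both variables of $\epsilon_{ij}$, we find
\[
\sum_{k,l}|\Theta_{ak,bl}|^2\le\frac1{16}\sum_{c\ni a,\ c'\ni b}w_cw_{c'}\,\iota(c,c')^2 .
\]
This gives the first sum in \eqref{Xdef}. For $c=\{j<j'\}$, put $y^c_i=\epsilon_{ij}-\epsilon_{ij'}$. A single application of \eqref{column} gives
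\[
\sum_{a,b,k,l}q_{ab}|\Theta_{ab,kl}|^2\le\frac12\sum_cw_c\|[z,Qy^cP]\|^2 .
\]
Now $[z,Qy^cP]=Qy^c[z,P]-[z,P]y^cP$, and $y^c$ may be replaced by $y^c-2$. Since $y^c$ is $0$ outside $[c]$ and $2$ in its interior, the squared norm is at most $C\mu^c$.
\end{proof}

\subsection{A mixed area}
For $\delta_1>0$, put
\begin{equation}
s_*\equiv\sum_{c:\ |\sin\Delta_c\theta|\le2\delta_1}w_c|\Delta_cz|^2 .
\end{equation}
Given an integer $p\ge2$ and Hermitian matrices $0\le f_\pm\le1$, define
\begin{equation}\label{U}
\begin{gathered}
U_\pm\equiv\rho_\pm^pf_\pm\rho_\pm^{p-1}K_\pm,\qquad\sigma_\pm\equiv\rho_\pm^pf_\pm\rho_\pm^p,\\
\mathcal A\equiv\sum_{a,b}\epsilon_{ab}(U_+)_{aa}(U_-)_{bb},\qquad
\mathcal M\equiv\sum_{a,b}(\sigma_+)_{aa}(\sigma_-)_{bb}\sin^2(\theta_a-\theta_b).
\end{gathered}
\end{equation}

\begin{proposition}\label{area}
We have
\begin{gather}
0\le\mathcal M\le\pi\im\mathcal A+Cs^2/\sqrt p,\label{a1}\\
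\min(\Tr\sigma_+,\Tr\sigma_-)\le C\big(s/p+s_*+\sqrt{\mathcal M}/\delta_1\big).\label{a2}
\end{gather}
\end{proposition}
\begin{proof}
By \eqref{K1}, the product of $K_\pm-\rho_\pm z^{\pm1}$ with its adjoint is $\rho_\pm-\rho_\pm^2$. Hence
\[
\|U_\pm-\sigma_\pm z^{\pm1}\|_1\le\sqrt s\,\big(\Tr\rho_\pm^{2p-1}(1-\rho_\pm)\big)^{1/2}\le s/\sqrt p .
\]
Since $\Tr U_\pm=0$, we also have $|\Tr\sigma_\pm z^{\pm1}|\le s/\sqrt p$. Up to an error $Cs^2/\sqrt p$, the number $\mathcal A$ is therefore
\[
\sum_{a,b}\Big(\epsilon_{ab}-\frac{\theta_a-\theta_b}\pi\Big)e^{\imi(\theta_a-\theta_b)}(\sigma_+)_{aa}(\sigma_-)_{bb}.
\]
For $0\le y\le2\pi$, we have $(\pi-y)\sin y\ge\sin^2y$. As $\theta$ is nondecreasing, \eqref{a1} follows.

The matrix $D=P-zP\bar z$ is a contraction with $PDP=\rho_+$, so $\Tr\sigma_+D\ge\Tr\sigma_+-s/p$. Fix a site $b$, and let $\Pi$ be the projection onto the sites $a$ with $|\sin(\theta_a-\theta_b)|\le\delta_1$. Then $\|\Pi D\Pi\|^2\le s_*$ and $\|\sigma_+\|^2\le\Tr\sigma_+$. Splitting $D$ into $\Pi D\Pi$ and the rest, we get
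\[
\Tr\sigma_+D\le(\Tr\sigma_+)^{1/2}\Big(\sqrt{s_*}+2\big(\Tr(1-\Pi)\sigma_+\big)^{1/2}\Big).
\]
It follows that
\[
\Tr\sigma_+\le C\Big(s/p+s_*+\delta_1^{-2}\sum_a(\sigma_+)_{aa}\sin^2(\theta_a-\theta_b)\Big).
\]
We may assume $\Tr\sigma_->0$. Averaging over $b$ with weights proportional to $(\sigma_-)_{bb}$ replaces the last sum by $\mathcal M/\Tr\sigma_-$, and \eqref{a2} follows.
\end{proof}

\section{Growth of the conductance with the scale}\label{sec4}
Fix $0<\eta<1/100$, and put
\[
T=\log n,\qquad R=T^{30},\qquad r=\log R,\qquad t_0=T^\eta,\qquad\Lambda=T+g .
\]
We may assume that $\E g\le T^2$, since otherwise Theorem~\ref{main} holds. Parameters $\delta$, $\delta_1$ and $p$, with $1/\delta$ an integer, will be chosen in this order and independently of $n$. The constants implicit in $\lesssim$ and $O(\cdot)$ may depend on them and on $\eta$, whereas $C$ does not. The notation $o(\cdot)$ refers to $n\to\infty$, uniformly in the circuit and in $t\in[t_0,T/2]$.

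\subsection{Windows}
For $t\in[t_0,T/2]$, let $\ell=e^t$. For real $x$, consider the intervals
\[
W=[x,x+\ell],\qquad W^*=[x-R\ell,x+\ell+R\ell].
\]
Let $\theta$ increase linearly from $0$ to $2\pi$ on $W$ and be constant on either side. We denote by $\av\cdot$ the expectation, further averaged over $x$ in the middle third of the interval spanned by $O$.

Put $\zeta_c=\min(R|c|^2/\ell^2,|c|/\ell,1)$ if $[c]$ meets $W$ and $c$ has an endpoint in $W^*$, and $\zeta_c=0$ otherwise. Define
\begin{equation}
\begin{gathered}
G\equiv\frac1\ell\sum_{[c]\subset W}|c|\,w_c,\qquad\Xi\equiv\sum_c\zeta_cw_c+T^{-10}\Lambda,\\
Z\equiv\delta s+\delta^{-1}s_*+t^{-\eta}\Xi .
\end{gathered}
\end{equation}
Then $s\le C\Xi$ and $Z\lesssim\Xi\le t^\eta Z$.

Fix a smooth nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eta,\infty)$. With $\gamma=1-20\eta$, put
\begin{equation}
\begin{gathered}
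\chi\equiv\chi_0(Z/t^\gamma),\qquad\omega\equiv\chi/\sqrt{1+Z},\\
\varphi_t(y)\equiv\int_0^y\chi_0(y'/t^\gamma)^2\,dy',\qquad m=m(t)\equiv\av{\varphi_t(Z)} .
\end{gathered}
\end{equation}
Note that $m\ge T^{-10}$. Let $\mathbf 1$ be the indicator of the event $Z\le(1+\eta)t^\gamma$. On this event, $\Xi\le2t^{1-19\eta}$ and $\Lambda\le2T^{11}$. By \eqref{grad} and the definition of $\varphi_t$,
\begin{equation}\label{cutoff}
\|\nabla\chi\|^2+\|\nabla\omega\|^2\lesssim\Xi\mathbf 1,\qquad\av{Z\mathbf 1}\le2m,\qquad\av{\Xi\mathbf 1}\le2t^\eta m .
\end{equation}

Let $\ff$ be the total weight of the chords which join $W$ to the complement of $W^*$, or $W^*$ to an input site. Since $\sum_c|c|w_c=\sum_jg_j$ and $\ell\le\sqrt n$, averaging over $x$ and using \eqref{gj} gives
\begin{equation}\label{far}
\av\ff\lesssim T^2/R,\qquad\text{so that}\qquad T^{12}\av\ff=o(m).
\end{equation}

In the pointwise estimates below, we assume $\max_jg_j\le C\Lambda$. These estimates are used only after the Ward identity has been applied, and all integrands are $O(n^{20})$. By \eqref{gj}, the exceptional event thus contributes $o(m)$.

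Chords shorter than $\ell/R$ have $|\Delta_cz|\le2\pi/R$, and $\Lambda/R\le\Xi$. Hence, for every site $j$,
\begin{equation}\label{over}
\sum_{c:\ j\in[c]}w_c|\Delta_cz|\lesssim\Xi .
\end{equation}
This implies
\begin{equation}\label{single}
|\beta(U,U')|\lesssim(1+\Xi)\|U'\|_1\qquad\text{for }U=K_\pm\text{ and }U=K_\pm z^{\mp1}Q .
\end{equation}
Indeed, $\|U\|\le\sqrt s$, so it suffices to show $|\sum_a\epsilon_{aj}U_{aa}|\lesssim\Xi$. For $K_\pm$, this follows from \eqref{K3} and \eqref{over}. For $K_\pm z^{\mp1}Q=K_\pm z^{\mp1}-\rho_\pm$, the chords with $j\notin[c]$ and the term $\rho_\pm$ contribute an additional $O(s)$.

We also have
\begin{equation}\label{HK}
\|HK_\pm\|^2\le C(t^2s+T^2\ff).
\end{equation}
To see this, recall that on $k\times k$ matrices the map $X\mapsto\epsilon\circ X$ increases the operator norm by a factor at most $C\log(k+1)$, by dyadic decomposition into off-diagonal blocks. The commutator $[v,\Gamma]$ is bounded, and $\epsilon$ is constant on the blocks joining $W^*$ to either side of it. So $H$ and $H1_{W^*}$ have operator norms at most $CT$ and $Ct$. By \eqref{K1}, the rows of $K_\pm$ outside $W^*$ have squared norm at most $C\ff$.

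\begin{proposition}\label{apriori}
We have
\begin{gather}
\av{\chi^2G}\le C\av{\chi^2\Tr H(\rho_+-\rho_-)}+o(tm),\label{G1}\\
\av{\omega^2\fa^2}\lesssim t^{1+2\eta}m,\qquad
\av{\omega^2(1+\Xi)\sqrt\Xi\,\fa}\lesssim t^{1-7\eta}m.\label{G2}
\end{gather}
\end{proposition}
\begin{proof}
Consider an interlaced pair in \eqref{tF0} with $|c'|\le|c|$. It contributes only if $c$ has an endpoint in $W$. The angle between $\Delta_cz$ and $\Delta_{c'}z$ is $O(|c|/\ell)$, so the imaginary part in \eqref{tF0} is $O(\zeta_c|\Delta_{c'}z|)$. By \eqref{over}, $|\tau(F_0)|\lesssim\Xi^2$. Thus \eqref{W} for $\chi^2F_0$ and \eqref{cutoff} give
\[
|\av{\chi^2\Tr(HPF_0Q)}|\lesssim\av{\Xi(1+\Xi)\mathbf 1}=o(tm).
\]
By \eqref{pos}, the left hand side of \eqref{F0} is at least $G/C-O(\Xi)$. This proves \eqref{G1}. Together with \eqref{HK} and \eqref{far}, it gives the preliminary bound
\begin{equation}\label{prelim}
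\av{\chi^2G}\lesssim t^{1+\eta}m .
\end{equation}

Let $g_j^*$ be the weight of the chords $\{a\le j<b\}$ with an endpoint in $W^*$, and let $g^*=\max_jg^*_j$. We claim that
\begin{equation}\label{Xb}
\mathcal X\lesssim\Xi(1+g^*)+\ff\Lambda .
\end{equation}
Take an interlaced pair with $|c'|\le|c|$. If $c$ has an endpoint in $W$, the maximum in \eqref{Xdef} is $O(\zeta_c)$. Otherwise $c'$ has at most one endpoint in $W$, and the maximum is $|\Delta_{c'}z|^2\lesssim\zeta_{c'}$. The first sum in \eqref{Xdef} is thus bounded by a sum over chords $c$ with an endpoint in $W$, each counted with $O(\zeta_cw_c)$ times the weight of the chords interlaced with it. That weight is $O(g^*)$ if $[c]\subset W^*$, and $O(\Lambda)$ otherwise. In the second sum of \eqref{Xdef}, the chords with an endpoint in $W^*$ contribute $O(sg^*)$. The span of any other chord contains $W^*$ or is disjoint from it. These chords contribute $O(\ff\Lambda)$, because $\mu$ has mass $O(\ff)$ outside $W^*$. This proves \eqref{Xb}.

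Next we bound $g^*$. Let $\tilde g_j^*$ be the sum defining $g_j^*$ with the additional factors $\tilde\epsilon_{ba}$. By \eqref{pos}, $\tilde g^*_j$ and $g^*_j$ are comparable up to $O(\ff)$. For $J=(j,j']\subset W^*$, we have $\Sigma_J=\tilde g^*_{j'}-\tilde g^*_j$ and $g(J)\le g^*_j+g^*_{j'}$. There are at most $e^{Ct}$ such intervals. By Proposition~\ref{cuts}, outside an event of probability $e^{-t}$,
\[
g^*\lesssim g^*_j+t+\ff\qquad\text{for all }j\in W.
\]
Average this over $j\in W$. Chords inside $W$ give $O(G)$, and chords of length at least $\ell/R$ give $O(\Xi)$. The other chords pass over an end of $W$ and give $O(\Lambda/R)$. So $g^*\lesssim G+\Xi+t+\ff$. On the exceptional event, we use $g^*\lesssim\Lambda$ and $T^{12}e^{-t}=o(m)$.

Since $\omega^2(1+\Xi)\le t^\eta\chi^2$, the bounds \eqref{cutoff}, \eqref{far}, \eqref{prelim} and \eqref{Xb} give $\av{\omega^2\mathcal X}\lesssim t^{1+2\eta}m$. Proposition~\ref{levi} now yields the first estimate in \eqref{G2}. The second follows from the Cauchy--Schwarz inequality and $\av{\omega^2(1+\Xi)^2\Xi}\lesssim t^{1-17\eta}m$.
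\end{proof}

\subsection{The inequality at one scale}
\begin{proposition}\label{onescale}
There is a constant $C_0=C_0(\alpha,N)$ such that, for all small $\delta$ and $\delta_1$,
\begin{equation}
\av{\chi^2G}\le C_0\,t\av{\chi^2Z}+o(tm).
\end{equation}
\end{proposition}
\begin{proof}
Fix a smooth nondecreasing function $f$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $f_j=f(H/(\delta t)-j)$. These matrices are real and symmetric. By \eqref{duh} and \eqref{comm},
\begin{equation}\label{fc}
\|[f_j,z^{\pm1}]\|+\|[f_j,K_\pm]\|+\|[f_j,K^*_\pm]\|\lesssim\fa/t .
\end{equation}
In particular, $\|Qf_jK_\pm\|\lesssim\fa/t$, and similarly $\|QHK_\pm\|\lesssim\fa$. For each $j$, we use the notation \eqref{U} with
\[
f_+=f_{j+1},\qquad f_-=1-f_{j-1},\qquad\text{so that}\qquad f_+(1-f_j)=f_-f_j=0 .
\]
We write $\nu_j=\min(\Tr\sigma_+,\Tr\sigma_-)$.

\emph{Step 1: reduction to the numbers $\nu_j$.} As in the index formula of \cite{ASS}, we pass to high powers of $\rho_\pm$. Let $\hat\rho=\rho_-+\dots+\rho_-^{2p-1}$. By \eqref{K2}, $\rho_+-\rho_+^{2p}=\cT\hat\rho\cT^*$ and $\rho_--\rho_-^{2p}=\hat\rho\cT^*\cT$. Since $\cT K_-=(z-\bar K_-)K_-$, \eqref{fc} gives $\|[f_j,\cT]K_-\|\lesssim\fa/t$. Hence
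\[
\Tr f_j(\rho_+-\rho_-)-\Tr f_j(\rho_+^{2p}-\rho_-^{2p})=\Tr[f_j,\cT]\hat\rho\cT^*=O(\sqrt s\,\fa/t).
\]
Because $\Tr\rho_+^{2p}=\Tr\rho_-^{2p}$, we have
\begin{align*}
\Tr f_j(\rho_+^{2p}-\rho_-^{2p})&\le\min\big(\Tr f_j\rho_+^{2p},\ \Tr(1-f_j)\rho_-^{2p}\big)\\
&\le\nu_j+\Tr(f_{j-1}-f_{j+1})(\rho_++\rho_-).
\end{align*}
The last traces add up to at most $4s$. By functional calculus,
\[
\Big|H+\frac t\delta-\delta t\sum_{|j|\le\delta^{-2}}f_j\Big|\le C\delta\,(t+H^2/t).
\]
Using $\Tr\rho_+=\Tr\rho_-$ and \eqref{HK}, we conclude that
\begin{equation}\label{red}
\Tr H(\rho_+-\rho_-)\le C\delta ts+\delta t\sum_{|j|\le\delta^{-2}}\nu_j+O(\sqrt s\,\fa+T^2\ff).
\end{equation}
By \eqref{far} and \eqref{G2}, the error term multiplied by $\chi^2$ has average $o(tm)$.

\emph{Step 2: a bound for $K_+HK_-$.} Take
\[
F=\rho_-H\bar\rho_+=P\bar zQzP\,H\,Q\bar zPzQ .
\]
Then $\Tr(HPFQ)=\|K_+HK_-\|^2$ and $\|F\|\le\|K_+HK_-\|$. The three projections to the left of $H$ contribute to $\tau(F)$ the terms
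\[
0,\qquad-\beta(K_-,\cT H\bar\rho_+),\qquad\beta(K_-zQ,PH\bar\rho_+).
\]
We have $\|PH\bar\rho_+\|_1\lesssim\sqrt s\,\fa$, so \eqref{single} bounds these terms by $O((1+\Xi)\sqrt\Xi\,\fa)$. The projections to the right are treated by transposition. The factor $H$ contributes $O(s^2)$, which obeys the same bound. Apply \eqref{W} to $\omega^2F$, and absorb the term with the derivative of $\omega$ by the Cauchy--Schwarz inequality. With \eqref{cutoff} and \eqref{G2}, we obtain
\begin{equation}\label{KHK}
\av{\omega^2\|K_+HK_-\|^2}\lesssim t^{1-7\eta}m .
\end{equation}

\emph{Step 3: the mixed area is small.} Take $F=U_+f_jU_-^T$. The matrix $U_+$ begins and ends with $K_+$, and $U_-^T$ begins and ends with $K_-$. All factors are contractions. Therefore
\[
\|F\|\le\|K_+f_jK_-\|\lesssim\fa/t,\qquad|\Tr(HPFQ)|\lesssim\|K_+HK_-\|\,\fa/t .
\]
To compute $\tau(F)$, write $F$ as a word in $P$, $Q$, $z^{\pm1}$, $f_\pm$ and $f_j$. The two projections adjacent to $f_j$ contribute
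\[
\beta(U_+f_jQ,U_-^T)-\beta(U_+,Pf_jU_-^T).
\]
Commuting $f_j$ towards $f_\pm$ by means of \eqref{fc}, we find
\[
\|U_+(1-f_j)\|_1+\|U_-f_j\|_1\lesssim\sqrt s\,\fa/t .
\]
So this contribution is $\beta(U_+,U_-^T)+O(s^{3/2}\fa/t)$. The matrices $\rho_\pm^{2p-1}K_\pm$ are symmetric, and \eqref{fc} gives $\|U_\pm-U_\pm^T\|\lesssim\fa/t$. The off-diagonal sum in \eqref{beta} vanishes for symmetric matrices. Hence $\beta(U_+,U_-^T)=\mathcal A/2+O(\sqrt s\,\fa/t)$.

For any other projection in $U_+$, the first argument of $\beta$ is $0$, $K_+$, $K_+\bar zQ$, or a product of contractions beginning with $\rho_+$, which has trace norm at most $s$. The second argument ends with $Qf_jU_-^T$ and has trace norm $O(\sqrt s\,\fa/t)$. The projections in $U_-^T$ are treated by transposition. The factors $f_\pm$ and $f_j$ contribute $O(s^2/t)$. By \eqref{beta} and \eqref{single},
\[
\tau(F)=\mathcal A/2+O\big((1+\Xi)\sqrt\Xi\,\fa/t\big).
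\]
Now \eqref{W} for $\omega^2F$, together with \eqref{cutoff}, \eqref{G2} and \eqref{KHK}, gives
\begin{equation}\label{Asmall}
|\av{\omega^2\mathcal A}|\lesssim\big(t^{-5\eta/2}+t^{-7\eta}+t^{(3\eta-1)/2}\big)m=o(m).
\end{equation}

\emph{Step 4: conclusion.} Since $s\le Z/\delta$, \eqref{a1} and \eqref{Asmall} imply
\[
\av{\omega^2\mathcal M}\le C\delta^{-2}p^{-1/2}\av{\chi^2Z}+o(m).
\]
If $s\le\delta$, then $\nu_j\le s^3\le\delta Z$. If $s>\delta$, then $1+Z\le2Z/\delta^2$, and we use \eqref{a2}. For $p\ge\delta^{-2}$ we have $s/p+s_*\le2\delta Z$, so
\[
\av{\chi^2\nu_j}\le C\delta\av{\chi^2Z}+\frac C{\delta\delta_1}\big(\av{\chi^2Z}\av{\omega^2\mathcal M}\big)^{1/2}.
\]
Choose $p$ large in terms of $\delta$ and $\delta_1$. Then $\av{\chi^2\nu_j}\le C\delta\av{\chi^2Z}+o(m)$. The sum in \eqref{red} has at most $3\delta^{-2}$ terms, so \eqref{red} and \eqref{G1} give the assertion.
\end{proof}

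\subsection{Summation over scales}
\begin{proof}[Proof of Theorem~\ref{main}]
Write $Z=Z(x,t)=\sum_c\zeta'_c(x,t)w_c+t^{-\eta}T^{-10}\Lambda$. We choose $\delta$ and then $\delta_1$ so that, for large $n$ and every chord $c$,
\begin{equation}\label{carl}
\int_{t_0}^{T/2}\!\!\int_\R\zeta'_c(x,t)\,dx\,dt\le\frac{|c|}{12C_0}.
\end{equation}
To see that this is possible, let $z_0$ be the phase of the window $[0,1]$. A change of variables gives
\[
\iint_{\R^2}|\Delta_cz|^2\,dx\,dt=|c|\iint_{y<y'}\frac{|z_0(y)-z_0(y')|^2}{(y-y')^2}\,dy\,dy'\le C|c| .
\]
Thus the term $\delta s$ contributes at most $C\delta|c|$. For $s_*$, the last integral is restricted to the set $|\sin\Delta\theta|\le2\delta_1$, and it tends to $0$ with $\delta_1$ by dominated convergence. Finally, $\zeta_c$ is nonzero for a set of $x$ of measure $O(\min(\ell+|c|,R\ell))$. So its integral is $O(r|c|)$, and $rt_0^{-\eta}\to0$.

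For a window $W$ of scale $t$, let $W^\circ$ be its middle third. Put
\[
J\equiv\int_{t_0}^{t-2r}\frac3\ell\int_{W^\circ}\varphi_{t'}(Z(x',t'))\,dx'\,dt',
\]
with $J=0$ if $t-2r\le t_0$. We use $\varphi_{t'}(y)\le y$. By \eqref{carl}, the chords inside $W$ contribute at most $G/(4C_0)$. Any other contributing chord has an endpoint within $2\ell/R$ of $W^\circ$, hence has length at least $\ell/4$, and it contributes $O(w_c)$. Therefore $J\le G/(4C_0)+O(\Xi)+T^{-9}\Lambda$. Moreover $G\ge1/7-O(\Xi)$, because $\sum_bw_{ab}=1$ for each site $a\in W^\circ$. With $c_0=1/(28C_0)$, we get
\begin{equation}\label{J}
c_0+J\le\frac G{2C_0}+O(\Xi)+T^{-9}\Lambda .
\end{equation}

Let $y=(2-23\eta)(c_0+J)/t$. By \eqref{J}, \eqref{cutoff} and Proposition~\ref{onescale},
\begin{equation}\label{yZ}
\av{\chi^2y}\le\av{\chi^2Z}+o(m+1/t).
\end{equation}
Since $\varphi_{t'}\le(1+\eta)t'^\gamma$ and $(2-23\eta)(1+\eta)<1+\gamma$, we have $y\le t^\gamma$ for large $n$. Thus $\varphi_t(y)=y$. The function $\varphi_t$ is concave and $\varphi_t'(Z)=\chi^2$, so
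\[
\varphi_t(Z)\ge y+\chi^2(Z-y).
\]
By \eqref{yZ}, it follows that $m\ge\av y-o(m+1/t)$.

Define $I(t)=c_0+\int_{t_0}^tm(t')\,dt'$ for $t\ge t_0$, and $I(t)=c_0$ for $t\le t_0$. After averaging over $x$, the law of $x'$ differs from that of $x$ by $O(\ell/n)$ in total variation. Hence $c_0+\av J=I(t-2r)+o(1)$, and for large $n$
\[
m(t)\ge(2-24\eta)\,\frac{I(t-2r)}t,\qquad t_0\le t\le T/2 .
\]
As $r/t_0\to0$, induction over intervals of length $2r$ gives $I(t)\ge c_0(t/t_0)^{2-25\eta}$. On the other hand, \eqref{carl} and \eqref{gj} give
\[
I(T/2)\lesssim1+\frac1n\,\E\sum_c|c|w_c\lesssim1+\E g .
\]
Therefore $\E g\gtrsim T^{(1-\eta)(2-25\eta)}$. Since $\eta$ is arbitrarily small and $S\ge g/8$, the theorem follows.
\end{proof}

\section{Examples}\label{sec5}
Let $n=2L$ with $L$ even. Give the first $L$ wires the label $0$, and the other $L$ wires the label $\alpha$. For $1\le y\le2L-1$, put $d_y=\min(y,2L-y)$, and let the $y$-th layer consist of the gates on the wires $k,k+1$ with
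\[
k=L-d_y+1,\ L-d_y+3,\ \dots,\ L+d_y-1 .
\]
Every initial sequence of layers is an admissible circuit whose law is symmetric under reflection of the chain. If $O'$ and $O''$ are the two halves of $O$, then $g\le g(O')+g(O'')$. Hence $\E g(O')\ge\E g/2$, and Theorem~\ref{main} also holds for the conductance and the entropies of $O'$.

\subsection{A monitored brickwork circuit}
Take $N=1$ and the first $L$ layers. This is a brickwork circuit of identical measurements which fills the forward light cone of a point, up to the time when the cone covers the whole chain. Start from the maximally mixed state. Then the mean entropies of the final state and of its left half are both at least $(\log L)^{2-o(1)}$.

\subsection{A network of class DIII}
Take $N=0$ and all $2L-1$ layers. The gates are independent and identically distributed, and they form an $L\times L$ square with $O'$ as one of its sides. A vector $\psi$ belongs to $V$ exactly when $\im\psi=\Gamma\re\psi$. Thus $\Gamma$ is the scattering matrix of a network in which each link carries two real modes moving in opposite directions, as in \cite{JBKL}, and $w_{ab}$ are its transmission probabilities. The mean Landauer conductance between one side of the square and the other three is at least $(\log L)^{2-o(1)}$. A bounded conductivity would give only $O(\log L)$, the logarithm coming from the two corners where the contacts meet.

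\end{document}
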